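\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\dist{dist}
\newcommand\Rd{{\mathbb R^d}}
\newcommand\LL{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Critical blowup rates in high dimensions]{Beyond the triple logarithm: critical blowup rates for the high-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a classical solution of the Navier-Stokes equations in $\Rd$, $d\geq4$, with $\|u\|_{L_t^\infty L_x^d}\leq A$ obeys subcritical bounds of size $\exp\exp(A^{C\log A/\log\log A})$. The previous bound, due to Palasek, was quadruple exponential. It follows that along a sequence of times approaching a blowup, $\|u(t)\|_{L^d}$ grows faster than every power of $\log\log\log(T_*-t)^{-1}$. If the weak $L^d$ norm stays bounded, we obtain a single logarithmic rate at all times near the blowup. In four dimensions we also prove that $\|u(t)\|_{L^4}\to\infty$ as $t\uparrow T_*$. The main new ingredient is a branching argument which takes the place of epochs of regularity.
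\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations with unit viscosity,
\begin{equation}\label{ns}
\partial_tu-\Delta u+\mathbb P\div(u\otimes u)=0,\qquad\div u=0,
\end{equation}
on $\Rd$ with $d\geq4$. Here $\mathbb P$ is the Leray projection, and the pressure is $p=-\Delta^{-1}\div\div(u\otimes u)$. A solution is \emph{classical} if it is smooth and, on compact time intervals, it and all its derivatives lie in $L_t^\infty L_x^2$. It \emph{blows up} at $T_*<\infty$ if it is classical on $[0,T_*)$ and has no classical extension to $[0,T_*]$. In that case Leray's argument \cite{leray}, which works in every dimension, gives
\begin{equation}\label{leray}
\|u(t)\|_{L^\infty}\geq c(T_*-t)^{-1/2}.
\end{equation}

The behavior of the scale-invariant norm $\|u(t)\|_{L^d}$ is much harder to determine. For $d=3$, Escauriaza, Seregin and \v Sver\'ak \cite{ess} proved that it is unbounded at a blowup, and Seregin \cite{seregin} proved that it tends to infinity. For unboundedness when $d\geq4$, see Dong and Du \cite{dongdu}, Dong and Wang \cite{dw}, and, in Besov spaces, Li and Wang \cite{lw}. These arguments use compactness and give no rate.

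Tao \cite{tao} found the first rate: when $d=3$, the critical norm exceeds $(\log\log\log\frac1{T_*-t})^c$ along a sequence of times. Barker and Prange \cite{bp} obtained a single logarithm for three-dimensional solutions bounded in $L^{3,\infty}$, and Liu and Meng \cite{lm} have recently removed one logarithm from Tao's theorem. All three works use epochs of regularity whose length is polynomial in the critical norm. No such epochs are known for $d\geq4$. There the best rate we are aware of is $(\log\log\log\log\frac1{T_*-t})^c$, proved by Palasek \cite{pal}. We improve it as follows.

\begin{thm}\label{blowupthm}
Let $d\geq4$, let $u$ be a classical solution of \eqref{ns} which blows up at $T_*$, and put $\Lambda(t)=\log\log\log\frac1{T_*-t}$. Then
\[
\limsup_{t\uparrow T_*}\frac{\|u(t)\|_{L^d}}{\exp\big(c\sqrt{\Lambda(t)\log\Lambda(t)}\big)}=\infty
\]
for some $c=c(d)>0$. In particular $\limsup_{t\uparrow T_*}\Lambda(t)^{-m}\|u(t)\|_{L^d}=\infty$ for every $m$.
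\end{thm}

The corresponding regularity estimate replaces the bound $\exp\exp\exp\exp(A^C)$ of \cite{pal}.

\begin{thm}\label{regularitythm}
Let $d\geq4$ and $A\geq16$. If $u$ is a classical solution on $[0,T]$ with $\|u\|_{L_t^\infty L_x^d}\leq A$, then for $j\geq0$ and $0<t\leq T$,
\[
\|\nabla^ju(t)\|_{L^\infty}\leq\exp\exp\big(A^{C\log A/\log\log A}\big)\,t^{-\frac{1+j}2},\qquad C=C(j,d).
\]
\end{thm}

Before the final time, the proof uses only the weaker hypothesis
\begin{equation}\label{weak}
\sup_t\|u(t)\|_{L^{d,\infty}(\Rd)}\leq A.
\end{equation}
The norm at the final time enters through a single exponential. Both theorems above follow from the next one.

\begin{thm}\label{weakthm}
Let $d\geq4$, $A\geq16$, and $\Theta=A^{C\log A/\log\log A}$ with $C=C(d)$ large. If $u$ is a classical solution on $[0,T]$ obeying \eqref{weak}, then for $1\leq q<\infty$,
\begin{equation}\label{mainbound}
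T^{1/2}\|u(T)\|_{L^\infty}\leq\exp\Big(e^{q\Theta}\|u(T)\|_{\dot B^{-1}_{\infty,q}}^q\Big).
\end{equation}
In particular, if $u$ blows up at $T_*$ and obeys \eqref{weak} on $[0,T_*)$, then
\begin{equation}\label{typeone}
\liminf_{t\uparrow T_*}\frac{\|u(t)\|_{L^d}^d}{\log\frac1{T_*-t}}\geq c(d)e^{-d\Theta}.
\end{equation}
\end{thm}

Estimate \eqref{typeone} extends the rate of \cite{bp} to high dimensions. It is the rate that a self-similar profile decaying like $|x|^{-1}$ would produce. By \eqref{embedding} below, Theorems \ref{blowupthm} and \ref{regularitythm} also hold with any Lorentz space $L^{d,q}$, $1\leq q<\infty$, in place of $L^d$, with constants depending on $q$.

The extension of Seregin's theorem to $d\geq4$ is listed as open in \cite{pal}. We settle the case $d=4$.

\begin{thm}\label{limitthm}
If $d=4$ and a classical solution $u$ blows up at $T_*$, then $\lim_{t\uparrow T_*}\|u(t)\|_{L^4}=\infty$.
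\end{thm}

\begin{remark}
Two natural statements are not proved here. The first is Theorem \ref{regularitythm} with $\exp\exp(A^C)$, which would match \cite{lm}. The extra factor $\log A/\log\log A$ arises in one place only, as the number of generations in the proof of Proposition \ref{prop1}. The second is Theorem \ref{limitthm} for $d\geq5$, where we obtain the limit only under \eqref{weak}.
\end{remark}

Let us describe the proof of Theorem \ref{weakthm}. As in \cite{tao,pal}, the aim is to show that a concentration at a fine scale leaves a trace, at the final time, at every coarser scale. Backward uniqueness needs a large region where $u$ is regular. We use a half-space lying beyond an extreme concentration. The idea of searching in a single direction, while keeping a margin in time, appears for $d=3$ in \cite{lm}. We separate the traces of different scales in frequency, so the position of the half-space does not matter.

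The main difficulty is to bound the vorticity from below in this half-space. In \cite{pal} the vorticity is propagated through a thin regular cone, at the cost of an exponential. We argue differently. At a well-chosen time, and at each scale in a geometric sequence, $u$ is regular away from $A^{O(1)}$ concentrations. Each of them carries vorticity which cannot be confined to a few much smaller balls. Suppose the vorticity is extremely small next to one concentration. Unique continuation carries this smallness along a path toward a point where the vorticity is not small, so the path must be blocked by a concentration at the next scale. The vorticity is then extremely small next to the blocking concentration too. By choosing paths which avoid the obstacles already found, we find about $\log A$ of them. After $O(\log A/\log\log A)$ generations there are more concentrations than \eqref{weak} allows. Each generation costs only a factor $A^{O(1)}$ in the exponent.

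Section \ref{prelim} collects standard facts. Section \ref{tools} locates the concentrations, and Section \ref{carleman} proves two Carleman estimates. The branching argument is in Section \ref{mainprop}. Theorems \ref{blowupthm}--\ref{weakthm} are proved in Section \ref{proofs}, and Theorem \ref{limitthm} in Section \ref{four}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Constants denoted $c$, $C$, $C_i$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$ unless indicated otherwise. By enlarging the constants in the theorems, we may and do assume that $A$ is larger than any given such constant. We write $B(x,r)$ for the closed ball, $Q((t,x),r)=[t-r^2,t]\times B(x,r)$, and $B(r)$, $Q(r)$ when the center is the origin.

The vorticity is $\omega_{ij}=\partial_iu_j-\partial_ju_i$. It satisfies
\begin{equation}\label{vorticity}
|\partial_t\omega-\Delta\omega|\lesssim|u||\nabla\omega|+|\nabla u||\omega|.
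\end{equation}
For any vector field $v$ we have
\begin{equation}\label{divcurl}
\Delta v_j=\textstyle\sum_i\partial_i(\partial_iv_j-\partial_jv_i)+\partial_j\div v.
\end{equation}
For $N\in2^{\mathbb Z}$, let $P_{\leq N}$ and $P_N=P_{\leq N}-P_{\leq N/2}$ be the usual Littlewood-Paley projections, and set $\|f\|_{\dot B^{-1}_{\infty,q}}^q=\sum_N(N^{-1}\|P_Nf\|_{L^\infty})^q$.

\subsection{Lorentz space inequalities}

If $\|v\|_{L^{d,\infty}}\leq A$ and $1\leq p\leq2$, then
\begin{equation}\label{holder}
\|v\|_{L^p(E)}\lesssim A|E|^{\frac1p-\frac1d},\qquad
\|vf\|_{L^2}\lesssim A\|\nabla f\|_{L^2},\qquad
\|P_{\leq N}\nabla v\|_{L^\infty}\lesssim AN^2.
\end{equation}
These follow from H\"older's inequality in Lorentz spaces and the embedding $\dot H^1\subset L^{2d/(d-2),2}$. Real interpolation of Bernstein's inequality $\|P_Nf\|_{L^\infty}\lesssim N^{d/p}\|f\|_{L^p}$, with exponents on either side of $d$, gives
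\begin{equation}\label{embedding}
\|f\|_{\dot B^{-1}_{\infty,q}}\lesssim_q\|f\|_{L^{d,q}}.
\end{equation}

\subsection{Interior estimates}

The kernel of $e^{s\Delta}\mathbb P\div$ is
\begin{equation}\label{oseen}
O\big((\sqrt s+|x|)^{-d-1}\big).
\end{equation}
We also use Serrin's classical interior estimate in the following form.

\begin{lem}\label{serrin}
If $u$ is a classical solution with $|u|\leq\delta\leq1$ in $Q(1)$, then $|\nabla^ju|\lesssim_j\delta$ in $Q(1/2)$ for all $j$.
\end{lem}

\begin{proof}
Suppose $u$ is $O(\delta)$ in $L_t^\infty C_x^\alpha(Q(r))$ for some $\alpha\geq0$. Let $\chi$ be a cutoff in $Q(r)$ which vanishes near the parabolic boundary and equals $1$ on a slightly smaller cylinder. Then $v=-\int_{-1}^te^{(t-s)\Delta}\mathbb P\div(\chi u\otimes u)\,ds$ is $O(\delta)$ in $L_t^\infty C_x^{\alpha+1/2}$. The field $u-v$ is divergence free and $O(\delta)$, and its vorticity solves the heat equation where $\chi=1$. Interior estimates for the heat equation and for \eqref{divcurl} bound all its spatial derivatives by $O(\delta)$ on a smaller cylinder. Thus $u$ gains half a derivative, and we iterate.
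\end{proof}

\section{Tools for locating concentrations}\label{tools}

In this section $u$ is a classical solution obeying \eqref{weak} on the time interval in question.

\subsection{A weighted energy estimate}

We use energy estimates with Muckenhoupt weights, as Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{fl} do in three dimensions. Put $\sigma=d-\frac12$ and
\[
\phi_r(y)=(r^2+|y|^2)^{-\sigma/2},\qquad W_r(t)=\int|u(t)|^2\phi_r,\qquad D_r(t)=\int|\nabla u(t)|^2\phi_r.
\]

\begin{lem}\label{energy}
For every $r>0$ we have $W_r'+D_r\leq CA^2r^{-2}W_r$.
\end{lem}

\begin{proof}
Since $0<\sigma<d$, the weights $\phi_r$ belong to the Muckenhoupt class $\mathcal A_2$ uniformly in $r$. The weighted Calder\'on-Zygmund inequality and \eqref{holder} give
\[
\|p\phi_r^{1/2}\|_{L^2}\lesssim\||u|^2\phi_r^{1/2}\|_{L^2}\lesssim A(D_r^{1/2}+r^{-1}W_r^{1/2}).
\]
Since $|\nabla^j\phi_r|\lesssim r^{-j}\phi_r$ for $j=1,2$, the local energy identity yields
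\[
W_r'+2D_r=\int|u|^2\Delta\phi_r+(|u|^2+2p)u\cdot\nabla\phi_r\leq CAr^{-2}W_r+CAr^{-1}W_r^{1/2}D_r^{1/2}.
\]
Now apply Young's inequality.
\end{proof}

\subsection{Backward propagation}

The next proposition plays the role of the $\epsilon$-regularity theory in \cite[Section 3]{pal} and of the backward concentration estimates in \cite{bp,lm}. It matters that it applies at \emph{every} earlier time.

\begin{prop}\label{back}
Let $0<\delta\leq1$ and $R=(A/\delta)^{C_0}$ with $C_0$ large. If $u$ is defined on $[t,t+\tau^2]$ and $\tau^{1+j}|\nabla^ju(t+\tau^2,x)|\geq\delta$ for some $0\leq j\leq3$, then
\[
\|u(t)\|_{L^2(B(x,R\tau))}\geq R^{-1}\tau^{\frac d2-1}.
\]
\end{prop}

\begin{proof}
Normalize $t=-1$, $\tau=1$, $x=0$. Put $\eta=A^{-4d}$ and $\mu=\eta^d$. We first show that for $\epsilon\leq\mu^{d+1}A^{-d}$,
\begin{equation}\label{step}
W_A(-1)\leq\epsilon^2\quad\Longrightarrow\quad W_{A\eta}(-\eta^2)\leq\eta^{-1/4}\epsilon^2.
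\end{equation}
By Lemma \ref{energy}, $\sup_{[-1,0]}W_A+\int_{-1}^0D_A\lesssim\epsilon^2$. Choose $t'\in[-2\eta^2,-\eta^2]$ with $D_A(t')\lesssim\eta^{-2}\epsilon^2$. Note that $(1+|y|)^{-\sigma}\leq A^\sigma\phi_A(y)$. Duhamel's formula from time $-1$ and \eqref{oseen} therefore give
\[
\|e^{\mu^2\Delta}u(t')\|_{L^\infty(B(1))}\lesssim A^{\sigma/2}\epsilon+\mu^{-d-1}A^\sigma\epsilon^2\lesssim A^{\sigma/2}\epsilon.
\]
By Minkowski's inequality,
\[
\|(1-e^{\mu^2\Delta})u(t')\|_{L^2(B(1))}\lesssim\mu\int e^{-|z|^2/4}|z|\,\|\nabla u(t')\|_{L^2(B(1+|z|))}\,dz\lesssim\mu\eta^{-1}A^{\sigma/2}\epsilon.
\]
We have $\int_{B(1)}\phi_{A\eta}\lesssim1$ and $\phi_{A\eta}\leq\eta^{-\sigma}$, while $\phi_{A\eta}\lesssim A^\sigma\phi_A$ outside $B(1)$. Hence
\[
W_{A\eta}(t')\lesssim(1+\mu^2\eta^{-\sigma-2})A^\sigma\epsilon^2\lesssim A^\sigma\epsilon^2.
\]
Lemma \ref{energy} carries this bound to time $-\eta^2$. As $CA^\sigma\leq A^d=\eta^{-1/4}$, we obtain \eqref{step}.

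For the rescaled solution $\eta u(\eta^2t,\eta y)$, the quantity $W_A(-1)$ equals $\eta^{3/2}W_{A\eta}(-\eta^2)\leq\eta^{5/4}\epsilon^2$. Thus \eqref{step} can be iterated, giving $W_{A\eta^k}(-\eta^{2k})\leq\eta^{-k/4}\epsilon^2$ for all $k\geq0$. For $\eta^{k+1}<\rho\leq\eta^k$, another application of Lemma \ref{energy} gives
\[
\int\frac{|u(-\rho^2,y)|^2}{(\rho+|y|)^{d+1}}\,dy\leq A^{O(1)}\rho^{-3/2}W_{A\eta^k}(-\rho^2)\leq A^{O(1)}\rho^{-7/4}\epsilon^2.
\]
This is integrable against $\rho\,d\rho$ on $(0,1)$. By Duhamel's formula and \eqref{oseen}, $|u(0,0)|\leq A^{O(1)}\epsilon$.

The same argument applies about any point of $Q(1/2)$, since the translated and rescaled weights are comparable to $\phi_A$. Together with Lemma \ref{serrin}, this shows that for some $C$,
\[
W_A(-1)^{1/2}\leq\epsilon\leq A^{-C}\quad\Longrightarrow\quad\max_{j\leq3}|\nabla^ju(0,0)|\leq A^C\epsilon.
\]
If $\|u(-1)\|_{L^2(B(R))}<R^{-1}$, then \eqref{holder} on dyadic annuli gives $W_A(-1)\lesssim R^{-2}+A^2R^{-3/2}$. For $C_0$ large we may then take $\epsilon=A^{-C}\delta/2$, contrary to the hypothesis.
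\end{proof}

A concentration of velocity forces some vorticity to lie outside any short list of small balls.

\begin{lem}\label{bulk}
Let $R\geq A$, $M=R^{2d+5}$, and suppose $\|u(t)\|_{L^2(B(R))}\geq R^{-1}$. For every $X\subset\Rd$ with $\#X\leq A$, there is $y\in B(M)$ with $\dist(y,X)\geq M^{-1}$ and $|\omega(t,y)|\geq M^{-1}$.
\end{lem}

\begin{proof}
Let $\rho=R^{-4}$ and $R'=R^{d+3}$. Take a cutoff $0\leq\chi\leq1$ supported in $B(2)$ and equal to $1$ on $B(1)$, and set
\[
\psi(y)=\chi(y/R')\prod_{a\in X}\big(1-\chi((y-a)/\rho)\big).
\]
Let $S$ be the maximum of $|\omega(t)|$ on the support of $\psi$. By \eqref{divcurl},
\[
|\psi u|\lesssim|\cdot|^{1-d}*\Big(S1_{B(2R')}+\frac{|u|}{R'}1_{B(2R')\setminus B(R')}+\sum_{a\in X}\frac{|u|}\rho1_{B(a,2\rho)}\Big).
\]
On $B(R)$ the first two terms contribute $O(R'S+A/R')$, by \eqref{holder}. By the Hardy-Littlewood-Sobolev inequality, the third contributes a function with $L^2$ norm
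\[
\lesssim\sum_{a\in X}\rho^{-1}\|u\|_{L^{2d/(d+2)}(B(a,2\rho))}\lesssim A^2\rho^{\frac d2-1}\leq R^{-2}.
\]
Likewise $\|(1-\psi)u\|_{L^2(B(R))}\lesssim A^2\rho^{\frac d2-1}\leq R^{-2}$. Altogether $R^{-1}\lesssim R^{d/2}R'S+R^{-2}$, so $S\geq M^{-1}$.
\end{proof}

\subsection{Intervals of partial regularity}

Let $0<\gamma\leq\frac13$ be a small dimensional constant, to be fixed after \eqref{ineq}. We call a point $(t,x)$ \emph{$L$-regular} if
\[
L^{1+j}|\nabla^ju(t,x)|<\gamma\qquad\text{for }0\leq j\leq3.
\]

\begin{prop}\label{intervals}
There is $K=A^{O(1)}$, $K\geq A$, with the following property. If $u$ is defined on $[t_0-2L^2,t_0]$, then there are a closed interval $I\subset[t_0-L^2+L^2/K,t_0]$ of length $L^2/K$ and a set $H\subset\Rd$ with $\#H\leq K$ such that for every $t\in I$:
\begin{enumerate}[(i)]
\item all points of $[t-L^2/K,t_0]\times\{x:\dist(x,H)\geq KL\}$ are $L$-regular;
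\item for every $x\in H$ and every $X\subset\Rd$ with $\#X\leq A$, there is $y\in B(x,KL)$ with
\[
\dist(y,X)\geq L/K,\qquad L^2|\omega(t,y)|\geq1/K.
\]
\end{enumerate}
\end{prop}

We allow $H=\emptyset$, in which case $\dist(x,H)=\infty$.

\begin{proof}
Normalize $t_0=0$ and $L=1$. Call $(t,x)\in[-1,0]\times\Rd$ \emph{bad} if it is not $1$-regular. For such a point, Proposition \ref{back} on $[-2,t]$ gives $\|u(-2)\|_{L^2(B(x,2R))}\geq R^{-1}$, where $R=(A/\gamma)^{C_0}$. If $n$ bad points have $5R$-separated positions, then \eqref{holder} gives $nR^{-2}\lesssim A^2(nR^d)^{1-2/d}$. So $n\leq n_0$ for some integer $n_0=A^{O(1)}$. Consequently the positions of all bad points are covered by at most $n_0$ balls $B_i$ of radius $5R$, each containing such a position. For each $i$, choose a bad point $(t_i,x_i)\in[-1,0]\times B_i$ with $t_i$ maximal.

Define $\ell$ by $3\ell^2=1/(n_0+1)$. Some interval $(a,a+3\ell^2)\subset[-1,0]$ contains none of the $t_i$. Set
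\[
H=\{x_i:t_i\geq a+3\ell^2\},\qquad I=[a+\ell^2,a+\ell^2+1/K],
\]
where $K>\max(\ell^{-2},10R)$. A bad point with time greater than $a$ lies over a ball $B_i$ with $t_i>a$, and then $x_i\in H$. This proves (i).

If $x_i\in H$ and $t\in I$, then $\tau^2=t_i-t$ lies in $[\ell^2,1]$. Thus Proposition \ref{back} applies on $[t,t_i]$ at $x_i$, with $\delta=\gamma\ell^4=A^{-O(1)}$. Lemma \ref{bulk}, rescaled by $\tau$, now gives (ii) if $K$ is a large enough power of $A$.
\end{proof}

\section{Carleman inequalities}\label{carleman}

Here $s$ denotes reversed time and $\LL=\partial_s+\Delta$. Functions are vector valued and smooth in $x$, and they and their spatial derivatives are Lipschitz in $(s,x)$. We consider functions satisfying
\begin{equation}\label{ineq}
|\LL w|\leq\tfrac1{10}(|w|+|\nabla w|),\qquad|w|+|\nabla w|+|\partial_sw|\leq1.
\end{equation}
By \eqref{vorticity} we can fix $\gamma$ so that, for any $0<\ell\leq L$, the function
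\begin{equation}\label{rescaled}
w(s,x)=L^2\omega(t-\ell^2s,z+\ell x)
\end{equation}
satisfies \eqref{ineq} wherever its argument is $L$-regular.

Both estimates in this section come from the following inequality, which is \cite[Lemma 4.1]{tao} with a multiplier in time.

\begin{lem}\label{general}
Let $g(s,x)$ and $m(s)\geq0$ be smooth, and let $v$ have compact support in $x$. Put $F=\partial_sg-\Delta g-|\nabla g|^2$ and $E=\int(|\nabla v|^2+\frac12F|v|^2)e^g\,dx$. Then
\[
(mE)'\geq\int\Big(m'|\nabla v|^2+2m\nabla^2g(\nabla v,\nabla v)+\tfrac12(m\LL F+m'F)|v|^2-\tfrac m2|\LL v|^2\Big)e^g\,dx.
\]
\end{lem}

\begin{proof}
Work in $L^2(e^gdx)$, where $\mathcal S=\Delta+\nabla g\cdot\nabla-\frac12F$ is symmetric and $E=-\langle\mathcal Sv,v\rangle$. Integration by parts gives $\partial_s\langle a,b\rangle=\langle\LL a,b\rangle+\langle a,\LL b\rangle-2\langle\mathcal Sa,b\rangle$. Hence
\[
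E'=-\langle[\LL,\mathcal S]v,v\rangle-2\langle\mathcal Sv,\LL v\rangle+2\|\mathcal Sv\|^2\geq-\langle[\LL,\mathcal S]v,v\rangle-\tfrac12\|\LL v\|^2.
\]
A computation gives $[\LL,\mathcal S]v=2e^{-g}\div(e^g\nabla^2g\nabla v)-\frac12(\LL F)v$, and the lemma follows.
\end{proof}

\subsection{Unique continuation at a fixed time}

The next statement is a three-ball inequality in the spirit of \cite{efv}, for cylinders which may be much wider than they are tall. The weight is that of \cite[Proposition 4.3]{tao}. Fix $\kappa=1/200$.

\begin{prop}\label{uc}
There are $C_1\geq1$ and $\theta\in(0,1)$ such that the following holds. Let $r\geq1$, $V\geq C_1r^2$, and let $w$ satisfy \eqref{ineq} on $[0,1]\times B(r)$. If $|w(0,\cdot)|\leq e^{-V}$ on $B(\kappa r)$, then $|w(0,\cdot)|\leq e^{-\theta V}$ on $B(3\kappa r)$.
\end{prop}

\begin{proof}
Fix $0<\nu\leq1/20$ with $4\kappa^2/\nu\geq\log(e/\nu)$, and set
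\[
\alpha=\frac V{\log(e/\nu)},\qquad S=\frac{r^2}{32\alpha},\qquad h=\nu S.
\]
For $C_1$ large, $\alpha$ is large and $S\leq1$. Let $\chi$ be a cutoff supported in $B(r)$ and equal to $1$ on $B(r/2)$. For $h\leq s\leq S$ put $v(s,x)=\chi(x)w(s-h,x)$. Then
\begin{equation}\label{cutoff}
|\LL v|\leq\tfrac1{10}(|v|+|\nabla v|)+C1_{r/2\leq|x|\leq r}.
\end{equation}
Apply Lemma \ref{general} with
\[
e^g=s^{-d/2}e^{-|x|^2/4s}(S/s)^\alpha e^{\alpha(s/S-1)},\qquad m=s+\frac{s^2}{2S}.
\]
Here $F=\alpha/S-\alpha/s$ and $\nabla^2g=-\frac1{2s}\mathrm{Id}$. Moreover $m'-m/s=s/(2S)$ and $m\LL F+m'F\geq\alpha/(2S)$. After absorbing the first term of \eqref{cutoff}, we get
\[
\frac\alpha{8S}\int_h^S\!\!\int|v|^2e^g\leq m(S)E(S)-m(h)E(h)+C\int_h^S\!\!\int_{|x|\geq r/2}e^g.
\]
The first term on the right is $O(1)$, since $F(S)=0$. The third is $O(1)$, since for $|x|\geq r/2$ we have $e^{-|x|^2/8s}(S/s)^\alpha\leq e^{-\alpha S/s}(S/s)^\alpha\leq1$. For the second, splitting at $|x|=\kappa r$ gives
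\[
-m(h)E(h)\leq\alpha\int|v(h)|^2e^{g(h)}\lesssim\alpha\nu^{-\alpha}\big(e^{-2V}+e^{-4\kappa^2\alpha/\nu}\big)\lesssim1.
\]
On $[S/20,S/10]\times B(r/30)$ we have $g\geq(\log10-1-\frac{160}{900})\alpha\geq\alpha$. So there is $s_1\in[0,S]$ with
\[
\int_{B(r/30)}|w(s_1)|^2\lesssim e^{-\alpha}.
\]

We return to $s=0$ by an energy estimate. Let $\lambda=c\alpha/r$ with $0<c<1$, and let $Z(s)=\int|\chi w(s)|^2e^{-2\lambda|x|}dx$. Integration by parts and \eqref{cutoff} give $Z'\geq-C(1+\lambda^2)Z-Cr^de^{-\lambda r}$. Also $Z(s_1)\lesssim r^de^{-c\alpha/15}$ and $\lambda^2s_1\leq c^2\alpha$. By Gronwall's inequality,
\[
\int_{B(r/60)}|w(0)|^2\leq e^{c\alpha/30}Z(0)\lesssim r^de^{Cc^2\alpha-c\alpha/30}.
\]
Fix $c$ small. Since $r^2\lesssim\alpha$, the right side is $O(e^{-c'V})$ for some $c'>0$. Finally, let $x\in B(3\kappa r)$ and $a=|w(0,x)|$. Then $|w(0,\cdot)|\geq a/2$ on $B(x,a/600)\subset B(r/60)$. Thus $a^{d+2}\lesssim e^{-c'V}$, which proves the claim.
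\end{proof}

\subsection{Backward uniqueness in a ball}

The following is a quantitative substitute for the half-space theorem of \cite{ess}. We need it only for bounded functions, for which one polynomial weight suffices.

\begin{prop}\label{bu}
There is $C_2$ such that the following holds. Let $0<\delta\leq T\leq1$, $Y\geq C_2\delta^{-2}$, and let $w$ satisfy \eqref{ineq} on $[0,T]\times B(Y)$. If $|w(0,\cdot)|\leq e^{-Y^2}$ on $B(Y)$, then
\[
|w|\leq e^{-Y}\qquad\text{on }[0,T-\delta]\times B(Y-C_2\delta^{-2}).
\]
\end{prop}

\begin{proof}
Let $v=\chi w$, where $\chi$ is supported in $B(Y-1)$ and equals $1$ on $B(Y-2)$. Write $\beta=1/16$, $q=T-s$ and $P=Y^2-|x|^2$. Take $g=\beta q^2P$ and $m=e^{s/2}$. Then $\nabla^2g=-2\beta q^2\mathrm{Id}$, and
\[
F=-2\beta qP+2d\beta q^2-4\beta^2q^4|x|^2,\qquad\LL F=2\beta P+16\beta^2q^3|x|^2-8d\beta^2q^4.
\]
On the support of $v$ we have $P\geq Y$, so $\LL F+\frac12F\geq\beta P-8d\beta^2\geq2$. Lemma \ref{general} becomes
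\[
(mE)'\geq m\int\big(\tfrac14|\nabla v|^2+|v|^2-\tfrac12|\LL v|^2\big)e^g.
\]
At $s=T$ we have $g=F=0$, so $E(T)\lesssim Y^d$. At $s=0$ we have $-E(0)\leq CY^{d+2}e^{(\beta-2)Y^2}\lesssim1$. On the support of $\nabla\chi$ we have $g\leq Y/4$. Using \eqref{ineq} to absorb the rest of $\LL v$, we conclude that
\[
\int_0^T\!\!\int|v|^2e^g\lesssim e^Y.
\]
On $[0,T-\delta/2]\times B(Y-C_2\delta^{-2}+1)$ we have $v=w$ and $g\geq(d+6)Y$, if $C_2$ is large. Let $(s,x)$ be in the region of the statement and $a=|w(s,x)|$. Then $|w|\geq a/2$ on $[s,s+\delta a/4]\times B(x,a/4)$, so $\delta a^{d+3}\lesssim e^{-(d+5)Y}$. Since $\delta^{-1}\leq Y$ and $Y$ is large, $a\leq e^{-Y}$.
\end{proof}

\section{Main propositions}\label{mainprop}

The cost of iterating Proposition \ref{uc} along a path which avoids a set $X$ is governed by the quasihyperbolic length $\int|dz|/\dist(z,X)$. We first show that each point of $X$ adds only $O(1)$ to this length.

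\begin{lem}\label{path}
Let $X\subset\Rd$ be finite and nonempty, and let $D=\dist(\cdot,X)$. Let $B$ be a ball of radius $R$, and let $y_0,y_*\in B$ satisfy $D(y_0),D(y_*)\geq\delta$, where $0<\delta\leq R/2$. Then there is a polygonal path $\Gamma\subset B$ from $y_0$ to $y_*$ with
\[
\int_\Gamma\frac{|dz|}{D(z)}\lesssim\log\frac R\delta+\#X.
\]
\end{lem}

\begin{proof}
We take $\Gamma=[y_0,\xi]\cup[\xi,y_*]$ and average over $\xi\in B$. For $y\in\{y_0,y_*\}$, polar coordinates about $y$ give
\[
\frac1{|B|}\int_B\int_{[y,\xi]}\frac{|dz|}{D(z)}\,d\xi\lesssim\int_{B(y,2R)}\frac{dz}{|z-y|^{d-1}D(z)}.
\]
Where $D(z)\geq|z-y|/2$ we have $D(z)\gtrsim\delta+|z-y|$, because $D(z)\geq\delta-|z-y|$. This region contributes $O(\log(R/\delta))$. Elsewhere, a nearest point $a\in X$ satisfies $|z-a|<|z-y|/2$. Then $|z-y|\geq\frac23|a-y|$ and $|z-a|\leq|a-y|$. So each $a\in X$ contributes at most
\[
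C|a-y|^{1-d}\int_{B(a,|a-y|)}\frac{dz}{|z-a|}\lesssim1.\qedhere
\]
\end{proof}

From now on $K=A^{O(1)}$ is as in Proposition \ref{intervals}.

\begin{prop}[Vorticity in a regular half-space]\label{prop1}
There is $Y=K^{O(\log K/\log\log K)}$, $Y\geq K^3$, with the following property. Let $u$ be a classical solution on $[-2,0]$ obeying \eqref{weak}, and suppose that some point $(0,x)$ is not $1$-regular. Then there are $t\in[-1+1/K,0]$ and $y\in\Rd$ such that all points of
\begin{equation}\label{halfspace}
[t-1/K,0]\times\{x:(x-y)\cdot e_1\geq-\tfrac34K^3\}
\end{equation}
are $1$-regular, and
\begin{equation}\label{lower}
\sup_{B(y,K^3/4)}|\omega(t)|>e^{-Y}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: scales and the choice of time.} Let
\[
b=\lfloor\log K\rfloor,\qquad k=\lceil2\log K/\log\log K\rceil,
\]
so that $b\leq A$ and $b^k>K$. Choose $C_3$ so that the bound in Lemma \ref{path} is at most $C_3\log K$ whenever $R/\delta=2K^4$ and $\#X\leq b$. With $C_4$ large depending on $C_3$, define for $0\leq j\leq k$
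\[
L_j=K^{-(C_3+5)j},\qquad R_j=K^3L_j,\qquad V_j=K^{C_4(k+1-j)},
\]
and let $Y=V_0$.

Proposition \ref{intervals} with $t_0=0$ and $L=1$ gives $I_0$ and $H_0$. By (i) and the hypothesis, $H_0\neq\emptyset$. Given $I_j$, the same proposition with $t_0=\max I_j$ and $L=L_{j+1}$ gives $I_{j+1}\subset I_j$ and $H_{j+1}$. Fix $t\in I_k$. Properties (i) and (ii) now hold at this one time for all the scales $L_0,\dots,L_k$.

Call $x\in H_j$ \emph{exposed} if there is $y\in B(x,R_j)$ such that
\begin{equation}\label{exposed}
L_j^2|\omega(t)|\leq e^{-V_j}\qquad\text{on }B(y,\kappa R_j/2).
\end{equation}
We will show that no point of $H_0$ is exposed. This suffices. Indeed, take $x\in H_0$ with $x\cdot e_1$ maximal and let $y=x+K^3e_1$. Then \eqref{halfspace} is regular by (i), and the failure of \eqref{exposed} gives \eqref{lower}.

\emph{Step 2: propagation along a path.} Fix $j<k$ and write $L=L_{j+1}$, $H=H_{j+1}$. Call a pair $(z,\rho)$ \emph{admissible} if $L\leq\rho\leq R_j$ and $\dist(B(z,\rho),H)\geq KL$. Call it \emph{$V$-small} if $L^2|\omega(t)|\leq e^{-V}$ on $B(z,\kappa\rho)$.

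Suppose $(z,\rho)$ is admissible and $V$-small with $V\geq K^{C_4}$. By (i), the function \eqref{rescaled} with $\ell=L/\sqrt K$ satisfies \eqref{ineq} on $[0,1]\times B(\rho/\ell)$, and $1\leq\rho/\ell\leq K^{C_3+9}$. Proposition \ref{uc} shows that $(z',\rho')$ is $\theta V$-small whenever $|z'-z|\leq\kappa\rho$ and $\rho'\leq2\rho$.

Now let $\rho(\cdot)$ be a positive $1$-Lipschitz function on a path $\Gamma$, with $(z,\rho(z))$ admissible at all points before the endpoint. Move along $\Gamma$ in steps of arclength $\kappa\rho(z)$, where $z$ is the current point. Each full step contributes at least $\kappa/2$ to $\int_\Gamma|dz|/\rho$. So if the initial pair is $V$-small, the final pair is $V'$-small with
\begin{equation}\label{chain}
V'=V\exp\Big(-C-C\int_\Gamma\frac{|dz|}{\rho(z)}\Big),
\end{equation}
provided $V'\geq K^{C_4}$.

\emph{Step 3: finding a new exposed point.} We claim that if $x\in H_j$ is exposed, and $X$ is any set with $x\in X$ and $\#X\leq b$, then there is an exposed $x'\in H_{j+1}$ with
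\begin{equation}\label{child}
|x'-x|\leq3R_j,\qquad\dist(x',X)\geq\tfrac34KR_{j+1}.
\end{equation}

Write $D=\dist(\cdot,X)$ and let $y$ be as in \eqref{exposed}. By comparing volumes, we find $y_0\in B(y,\kappa R_j/4)$ with $D(y_0)\geq L_j/K$. By (ii) there is $y_*\in B(x,KL_j)$ with $D(y_*)\geq L_j/K$ and
\begin{equation}\label{target}
L^2|\omega(t,y_*)|\geq K^{-2C_3-11}>e^{-V_{j+1}}.
\end{equation}
Lemma \ref{path} gives a path $\Gamma\subset B(x,2R_j)$ from $y_0$ to $y_*$ with $\int_\Gamma|dz|/D\leq C_3\log K$. This integral bounds the variation of $\log D$ along $\Gamma$. Since also $x\in X$, we have
\[
KR_{j+1}=K^{-1-C_3}L_j\leq D\leq2R_j\qquad\text{on }\Gamma.
\]
Let $\rho=D/8$. The pair $(y_0,\rho(y_0))$ is $V_j$-small by \eqref{exposed}. For $z\in\Gamma$, the pair $(z,\rho(z))$ is admissible if $\dist(z,H)>2\rho(z)$. If this held on all of $\Gamma$, then by \eqref{chain} the pair at $y_*$ would be $K^{-O(C_3)}V_j$-small. For $C_4$ large this contradicts \eqref{target}.

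So there is a first point $y_1\in\Gamma$ with $\dist(y_1,H)\leq2\rho(y_1)$, and $(y_1,\rho(y_1))$ is $K^{-O(C_3)}V_j$-small. Let $x'$ be a point of $H$ nearest to $y_1$. Then $|x'-y_1|\leq D(y_1)/4$, which gives \eqref{child}.

It remains to show that $x'$ is exposed. If $|y_1-x'|\leq R_{j+1}$, this is already clear, because $\rho(y_1)\geq R_{j+1}/2$. Otherwise, move from $y_1$ straight toward $x'$ and stop at the point $y_2$ with $|y_2-x'|=R_{j+1}$. On this segment $\dist(z,H)=|z-x'|$, so the radius $\tilde\rho(z)=|z-x'|/2$ is admissible. We have $\tilde\rho(y_1)\leq\rho(y_1)$ and $\int|dz|/\tilde\rho\leq2(C_3+5)\log K$. By \eqref{chain}, the pair $(y_2,R_{j+1}/2)$ is $K^{-O(C_3)}V_j$-small. For $C_4$ large it is $V_{j+1}$-small, and the claim follows.

\emph{Step 4: counting.} Let $x\in H_j$ be exposed, with $j<k$. Apply the claim $b$ times, starting with $X=\{x\}$ and adding each new point to $X$. We obtain $b$ exposed \emph{children} of $x$ in $H_{j+1}\cap B(x,3R_j)$, at mutual distances at least $\frac34KR_{j+1}$. Repeat this construction for each child. All descendants of a child lie within $3\sum_{i>j}R_i\leq4R_{j+1}$ of it, so distinct children have no descendant in common. An exposed point of $H_0$ would therefore have $b^k>K$ distinct descendants in $H_k$. This contradicts $\#H_k\leq K$.
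\end{proof}

Backward uniqueness now carries \eqref{lower} to the final time. The conclusion is that a long enough gap in the spectrum of $u(0)$ forces regularity.

\begin{prop}[Regularity from a frequency gap]\label{prop2}
Let $Y$ be as in Proposition \ref{prop1} and let $M\in2^{\mathbb Z}$ satisfy $e^{2Y^2}\leq M<2e^{2Y^2}$. If $u$ is a classical solution on $[-2,0]$ obeying \eqref{weak}, and
\begin{equation}\label{gap}
N^{-1}\|P_Nu(0)\|_{L^\infty}\leq M^{-3}\qquad\text{for }M^{-1}\leq N\leq M,
\end{equation}
then every point $(0,x)$ is $1$-regular.
\end{prop}

\begin{proof}
Suppose not, and take $t$ and $y$ from Proposition \ref{prop1}. Let $z=y+(Y-K^3/2)e_1$. The ball $B(z,Y+1)$ lies in the half-space of \eqref{halfspace}, and
\[
B(y,K^3/4)\subset B(z,Y-K^3/4)\subset B(z,Y-C_2K^2).
\]
Consider Proposition \ref{bu} for $w(s,x)=\omega(-s,z+x)$, with $T=1/K-t$ and $\delta=1/K$. By \eqref{lower} its conclusion fails. Hence there is $x_0\in B(z,Y)$ with $|\omega(0,x_0)|>e^{-Y^2}$.

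We now work at time $0$. Let $\chi$ be a cutoff supported in $B(x_0,1)$ and equal to $1$ on $B(x_0,1/2)$. By regularity, $\chi\omega$ has Lipschitz constant $O(1)$, so $|\omega(x_0)-P_{\leq M}(\chi\omega)(x_0)|\lesssim M^{-1}$. Integration by parts, the decay of the kernel, and \eqref{holder} give
\[
|P_{\leq M}((1-\chi)\omega)(x_0)|\lesssim M^{-1}\int_{|x|\geq1/2}\frac{|u(0,x_0-x)|}{|x|^{d+1}}\,dx\lesssim\frac AM.
\]
Finally, by Bernstein's inequality, \eqref{holder} and \eqref{gap},
\[
\|P_{\leq M}\omega\|_{L^\infty}\lesssim AM^{-2}+\sum_{M^{-1}\leq N\leq M}N^2M^{-3}\lesssim\frac AM.
\]
Thus $e^{-Y^2}\lesssim Ae^{-2Y^2}$, which is false since $Y\geq A$ is large.
\end{proof}

\section{Proof of Theorems \ref{blowupthm}, \ref{regularitythm} and \ref{weakthm}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{weakthm}]
Let $M$ be as in Proposition \ref{prop2}. Since $A\leq K\leq A^{O(1)}$, we have $M^4\leq e^\Theta$ when the constant in $\Theta$ is large. Write $\mathcal B=\|u(T)\|_{\dot B^{-1}_{\infty,q}}$. At most $\mathcal B^qM^{3q}$ dyadic frequencies satisfy $N^{-1}\|P_Nu(T)\|_{L^\infty}>M^{-3}$.

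For dyadic $L\leq\sqrt{T/2}$, the solution $Lu(T+L^2t,Lx)$ is defined on $[-2,0]$ and obeys \eqref{weak}. It satisfies \eqref{gap} unless one of these frequencies lies in $[(ML)^{-1},M/L]$. Each frequency excludes at most $2\log_2M+1\leq M$ values of $L$. So \eqref{gap} holds for some
\[
L\geq\sqrt{T/8}\;2^{-\mathcal B^qM^{4q}}.
\]
Proposition \ref{prop2} gives $\|u(T)\|_{L^\infty}\leq\gamma/L$, and \eqref{mainbound} follows because $\gamma\leq\frac13$. To obtain \eqref{typeone}, apply \eqref{mainbound} on $[0,t]$ with $q=d$, and use \eqref{leray} and \eqref{embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularitythm}]
By \eqref{mainbound} with $q=d$ and \eqref{embedding}, we have $\|u(t)\|_{L^\infty}\leq\mathcal Mt^{-1/2}$ for $0<t\leq T$, where $\mathcal M=\exp(CA^de^{d\Theta})$. Lemma \ref{serrin} at the length scale $t^{1/2}/(2\mathcal M)$ gives $\|\nabla^ju(t)\|_{L^\infty}\lesssim_j(\mathcal Mt^{-1/2})^{1+j}$. This has the stated form.
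\end{proof}

\begin{proof}[Proof of Theorem \ref{blowupthm}]
Let $A(t)=16+\sup_{[0,t]}\|u\|_{L^d}$. Theorem \ref{regularitythm} and \eqref{leray} give
\[
\Lambda(t)\lesssim\frac{(\log A(t))^2}{\log\log A(t)}
\]
for $t$ near $T_*$. In particular $\log\log A(t)\gtrsim\log\Lambda(t)$. Therefore $A(t)\geq\Phi(t)^2$, where $\Phi=\exp(c\sqrt{\Lambda\log\Lambda})$ and $c$ is small. Near $T_*$ the function $\Phi$ increases to infinity. If $\|u(t)\|_{L^d}/\Phi(t)$ were bounded there, then $A(t)/\Phi(t)$ would be bounded too, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{limitthm}}\label{four}

Let $d=4$. We follow the rescaling scheme of Seregin \cite{seregin}. In this dimension the energy controls $L^3_{t,x}$ but gives no compactness there. As in Wu \cite{wu}, we keep track of a limiting measure. We do not claim that the singularity survives in the limit, and instead derive the contradiction from the initial data of the rescaled solutions.

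We quote the four-dimensional $\epsilon$-regularity theorem. See \cite{ww} and \cite[Proposition 3.7]{wu}, where the defect measures vanish for classical solutions. An earlier version is in \cite{dd4}.

\begin{lem}\label{ckn}
There are $\epsilon_0,C>0$ such that the following holds. Let $z_0=(t_0,x_0)$ and let $u$ be a classical solution on $[t_0-r^2,t_0)\times\mathbb R^4$. If $\int_{Q(z_0,r)}(|u|^3+|p|^{3/2})\leq\epsilon_0r^3$, then $|u|\leq C/r$ in $Q(z_0,r/2)\cap\{t<t_0\}$.
\end{lem}

Suppose for contradiction that $\|u(t_n)\|_{L^4}\leq A$ for some sequence $t_n\uparrow T_*$. Constants may now depend on $A$. By the energy inequality and \eqref{ns}, $u(t)$ has a weak $L^2$ limit $u(T_*)$, which lies in $L^4$. Let $\lambda_n=\sqrt{T_*-t_n}$, let $x_n\in\mathbb R^4$ be arbitrary, and set
\[
u_n(t,x)=\lambda_nu(t_n+\lambda_n^2t,x_n+\lambda_nx),\qquad0\leq t\leq1.
\]
Then $\|u_n(0)\|_{L^4}\leq A$. Also $u_n(1)\to0$ in $L^4_{\mathrm{loc}}$, because $|u(T_*)|^4$ is integrable.

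\emph{Step 1: uniform bounds.} As in \cite[Section 2]{pal}, we subtract a Picard iterate. Write $u_n=U_n+v_n+w_n$, where
\[
U_n=e^{t\Delta}u_n(0),\qquad v_n=-\int_0^te^{(t-s)\Delta}\mathbb P\div(U_n\otimes U_n)\,ds.
\]
The standard heat estimates \cite{giga} bound $U_n$ in $L_t^\infty L_x^4\cap L^6_{t,x}$ and give $\|U_n(t)\|_{L^\infty}\lesssim t^{-1/2}$. By \eqref{oseen},
\begin{equation}\label{picard}
\|v_n(t)\|_{L^4}\lesssim\int_0^t\frac{\|U_n(s)\|_{L^\infty}}{(t-s)^{1/2}}\,ds,\qquad\|v_n(t)\|_{L^6}\lesssim\int_0^t\frac{\|U_n(s)\|_{L^6}^2}{(t-s)^{5/6}}\,ds.
\end{equation}
So $v_n$ is also bounded in $L_t^\infty L_x^4\cap L^6_{t,x}$. The energy estimate for the heat equation bounds $\nabla v_n$ in $L^2_{t,x}$. Testing the equation for $w_n$ against $w_n$, and using $\|w\|_{L^3}\lesssim\|w\|_{L^2}^{1/3}\|\nabla w\|_{L^2}^{2/3}$, we find
\[
\frac d{dt}\|w_n\|_{L^2}^2+\|\nabla w_n\|_{L^2}^2\leq C\|U_n+v_n\|_{L^6}^6\|w_n\|_{L^2}^2+C\|v_n\|_{L^4}^2.
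\]
Since $w_n(0)=0$, it follows that on $[0,1]\times\mathbb R^4$,
\begin{equation}\label{remainder}
\|w_n\|_{L_t^\infty L_x^2}+\|\nabla w_n\|_{L^2_{t,x}}+\|w_n\|_{L^3_{t,x}}\lesssim\|v_n\|_{L^4_{t,x}}\lesssim1.
\end{equation}

\emph{Step 2: $u_n(0)\rightharpoonup0$ in $L^4$.} The $u_n(t)$ are uniformly bounded in $L^2+L^4$, so by \eqref{ns} they are equicontinuous in time as distributions. Every subsequence thus has a further subsequence along which $u_n(t)\to\bar u(t)$ in distributions for all $t\in[0,1]$. The limit is weakly continuous, takes values in $L^2+L^4$, and satisfies $\bar u(1)=0$ and $\nabla\bar u\in L^2_{\mathrm{loc}}((0,1]\times\mathbb R^4)$. We must show that $\bar u(0)=0$.

By Step 1 and the Calder\'on-Zygmund inequality, $|u_n|^3+|p_n|^{3/2}$ is bounded in $L^1+L^{4/3}$ on $[0,1]\times\mathbb R^4$. We may assume that it converges weakly to a Radon measure $\mu$, which is the sum of a finite measure and an $L^{4/3}$ function. In particular
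\begin{equation}\label{far}
\mu([0,1]\times B(x,1))\to0\qquad\text{as }|x|\to\infty.
\end{equation}
Call a closed cylinder $Q(z,r)\subset[0,1]\times\mathbb R^4$ \emph{good} if $\mu(Q(z,r))<\epsilon_0r^3$. For a good cylinder and large $n$, Lemmas \ref{ckn} and \ref{serrin} give $|\nabla^ju_n|\lesssim_jr^{-1-j}$ in $Q(z,r/4)$. By the vorticity equation, each spatial derivative of $\omega_n$ is uniformly Lipschitz there. Passing to the limit in \eqref{vorticity}, the vorticity $\bar\omega$ of $\bar u$ has the same regularity and satisfies
\[
|\partial_t\bar\omega-\Delta\bar\omega|\lesssim r^{-1}|\nabla\bar\omega|+r^{-2}|\bar\omega|\qquad\text{in }Q(z,r/4).
\]
After time reversal, a parabolic rescaling and multiplication by a constant, this gives \eqref{ineq}.

Fix $0<t_0<1$. By \eqref{far}, these bounds hold uniformly on $[t_0,1]\times\{|x|\geq R\}$ for some $R$. Let $Y\to\infty$ in Proposition \ref{bu}, using balls tangent to a fixed hyperplane. We see that if $\bar\omega$ vanishes at one time on a half-space in this region, then it vanishes on a smaller half-space during a preceding time interval of fixed length. Start from $\bar\omega(1)=0$ and repeat finitely many times. As $t_0$ is arbitrary, $\bar\omega(t)$ vanishes on some half-space for every $t\in(0,1]$.

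For almost every $t\in(0,1)$ we have $\nabla\bar u(t)\in L^2_{\mathrm{loc}}$ and, by differentiation of monotone functions,
\[
\mu([t-r^2,t]\times B(R))=O_{t,R}(r^2)\quad\text{as }r\to0,\qquad\text{for all }R\in\mathbb N.
\]
Fix such a $t$. Let $\Omega$ be the union of the interiors of the balls $B(x,r/4)$ over all good cylinders $Q((t,x),r)$. If $x\notin\Omega$, then $\mu(Q((t,x),r))\geq\epsilon_0r^3$ for all small $r$. So a $3r$-separated subset of $B(R)\setminus\Omega$ has $O_{t,R}(1/r)$ points. Thus the closed set $\mathbb R^4\setminus\Omega$ has locally finite one-dimensional Hausdorff measure, and $\Omega$ is connected and has full measure.

By Proposition \ref{uc} with $V\to\infty$, the interior of the zero set of $\bar\omega(t)$ in $\Omega$ is relatively closed. It is nonempty, so $\bar\omega(t)=0$ in $\Omega$. Since $\bar\omega(t)\in L^2_{\mathrm{loc}}$, it vanishes as a distribution. By \eqref{divcurl}, $\bar u(t)\in L^2+L^4$ is harmonic, hence zero. Weak continuity now gives $\bar u(0)=0$.

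\emph{Step 3: the contradiction.} Fix $t>0$. The norm $\|U_n(t)\|_{L^\infty}$ does not depend on $x_n$, and we can choose $x_n$ so that $|U_n(t,0)|$ is at least half of it. By Step 2, $\|U_n(t)\|_{L^\infty}\to0$. Dominated convergence in \eqref{picard} gives $v_n\to0$ in $L^4_{t,x}$, and then $w_n\to0$ in $L^3_{t,x}$ by \eqref{remainder}. Also $U_n\to0$ in $L^6([\frac12,1]\times\mathbb R^4)$ by interpolation. On $[\frac12,1]\times\mathbb R^4$ we therefore have $u_n\to0$ in $L^3+L^6$ and $p_n\to0$ in $L^{3/2}+L^3$. Hence
\[
\sup_{x\in\mathbb R^4}\int_{Q((1,x),1/2)}\big(|u_n|^3+|p_n|^{3/2}\big)\to0.
\]
By Lemma \ref{ckn}, for large $n$ the solution $u_n$ is bounded on $[\frac{15}{16},1)\times\mathbb R^4$. This contradicts \eqref{leray} and proves Theorem \ref{limitthm}.\qed

\end{document}
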